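# Hidden Galilean Symmetries of the Lifshitz Vacuum: Classification and Bulk Causality

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lifshitz space-time has no boost isometry. Hartong, Kiritsis and Obers nevertheless found a scalar probe on the four-dimensional $z=2$ vacuum that absorbs the Newton–Cartan source $M$ and is Schrödinger invariant. We determine how far this mechanism extends. For all $z>1$ and in any dimension, we classify the linear scalar probes, of any derivative order, that absorb $M$ through a radial field redefinition. For every $z$ we construct a local positive-energy probe action that realizes the Schrödinger algebra of exponent $z$. Its mass is a power of a radial Bessel operator, so no second extra dimension is needed. We then prove that a nontrivial positive-energy quantum field theory respecting the bulk light cones cannot have Galilean boosts whose central charge is an internal symmetry. This holds for all spins and interactions, however the boosts act. It follows from a bound on the moments of the particle number, which we show to be optimal.

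## 1 Introduction

Non-relativistic holography has mainly used two families of backgrounds. Schrödinger space-times [1, 2] realize Galilean boosts as isometries, at the price of a second extra dimension. Lifshitz space-times [3, 4] have a single extra dimension, but their isometries are only translations, rotations and a dilatation with dynamical exponent $z$.

The finding that Lifshitz boundaries carry torsional Newton–Cartan geometry [5] suggested that this distinction may not be final. Hartong, Kiritsis and Obers [6] showed that the Lifshitz vacuum depends on a source $M$, on which bulk diffeomorphisms realize the Schrödinger algebra. A field that absorbs $M$ inherits that algebra as a global symmetry. They exhibited one such probe, for $z=2$ and $d=2$ spatial boundary dimensions, and proposed that Schrödinger invariant theories are dual to dynamics on Lifshitz geometries. They left open how boosts and the special conformal generator work for $z\neq2$.

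Later results cover particular cases. Argurio, Hartong, Marzolla and Naegels [7] analyzed two-derivative probes. They recovered the $z=2$ scalar, saw no enhancement for its $z=4$ analogue, and found a vector probe with the symmetries of Galilean electrodynamics. Moving black branes of an Einstein–Proca-dilaton (EPD) model describe fluids with broken particle number [8]. For $z\ne2$, Galilean symmetry requires a continuous mass spectrum [9, 10]. Grinstein and Pal [10] built such theories with $z=2\ell/(\ell+1)$ by adding a coordinate, and argued that their duals need two extra dimensions.

Separately, locality is known to restrict energy-momentum spectra. With Minkowski locality and positive energy in all frames, thresholds are Lorentz invariant [11, 12]. Constraints on spectral densities in states without boost invariance were derived in [13]. Pachón [14] recently excluded commutation between open regions when Galilean boosts act geometrically on canonical fields of definite mass. These results do not decide the present question. Lifshitz space-time has no uniform speed of light, and a hidden boost need not act geometrically in the bulk.

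Here we ask which fields on the Lifshitz vacuum can have Galilean symmetry, without restricting $z$, $d$ or the number of derivatives.

### 1.1 Outline and summary

**Summary of sections 2 and 3.** We replace the charge in the field redefinition of [6] by an operator $\mathcal N$ acting on the radial coordinate. We then find all linear scalar probes that are boost invariant in this sense. The problem reduces to one about commuting radial operators, and its answer depends on whether $z$ is rational.

**Summary of section 4.** We choose from this classification a family of actions that covers all $z>1$ and contains the probe of [6]. We quantize them and compute their boundary two-point functions.

**Summary of section 5.** We drop linearity and consider any quantum field theory that respects the bulk light cones. We prove a bound on the states created by local operators and compare it with the Galilean spectrum.

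The main results are the following.

- Galilean scalar probes fall into four explicit families (Theorem 1). A phase redefinition is compatible with radial dynamics only for $z=2$.
- For $z=2$ and constant mass, special conformal symmetry leaves only polynomials in the operator of [6]. For $z\neq2$ the generator $K$ of [6] never extends the boosts (Theorem 2).
- For every $z>1$ and $d\ge1$ there is a local, unitary, positive-energy probe on the $(d+2)$-dimensional Lifshitz vacuum with Schrödinger symmetry of exponent $z$ (Theorem 3).
- In a causal theory with boosts, a local operator that excites the vacuum obeys $\sum_n\langle N^n\rangle^{-1/n}<\infty$, where $N$ is the particle number. This cannot be improved, and it forbids $N$ from being an internal symmetry (Theorem 4).

## 2 Probes on the Lifshitz vacuum

In this section we define the probes to be classified and say what it means for one to absorb $M$. Throughout, $z>1$ and $d\geq1$.

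### 2.1 The vacuum and its probes

The vacuum with source $M$ is [6]

$$ds^2=\Big(\frac{dr}{r}-\frac1d\,\partial^2M\,dt\Big)^2-\frac{dt^2}{r^{2z}}+\frac{(dx^i-\partial^iM\,dt)^2}{r^2},\qquad B=\frac{dt}{r^z}.\tag{2.1}$$

Here $M$ is constant, linear, or trace quadratic in $x^i$. The linear case is

$$M=C+V\cdot x-\tfrac12V^2t.\tag{2.2}$$

Write $\theta=r\partial_r$ and $\Delta=\partial_i\partial_i$. A *probe* is a linear differential operator $\mathcal P$ on a complex scalar $\phi$ that commutes, for constant $M$, with the translations, with $O(d)$, and with $D=zt\partial_t+x\cdot\partial+\theta$. These conditions give

$$\mathcal P=\sum_{a,b}r^{za+2b}\,p_{ab}(\theta)\,(i\partial_t)^a\Delta^b,\tag{2.3}$$

with finitely many polynomials $p_{ab}$. We exclude the trivial case in which only $a=b=0$ occurs.

Every such operator is a polynomial in $r^z\partial_t$, $\theta$ and $r^2\Delta$. These are the derivative along $B$, the derivative along its acceleration, and the Laplacian on the flat leaves orthogonal to both. Hence $\mathcal P$ is built covariantly from the metric and $B$, and it is defined for every $M$. For (2.2) it becomes the operator $\mathcal P_M$ obtained by $\partial_t\to\partial_t+V\cdot\partial$.

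### 2.2 Radial operators

A *radial operator of degree $\alpha$* is an expression $r^\alpha f(\theta)$, with $\alpha$ real and $f$ a nonzero rational function. Products are computed with

$$f(\theta)\,r^\alpha=r^\alpha f(\theta+\alpha).\tag{2.4}$$

Radial operators form a group, and their finite sums form an algebra $\mathcal K$. We give $t$ degree $z$ and $x^i$ degree one.

We identify probes that differ by a radial factor on the left. Any homogeneous polynomial in $\partial_t$ and $\Delta$ with radial coefficients then defines a probe, since a left factor can clear its denominators and cancel its degree.

### 2.3 Elimination of $M$

In [6] a linear $M$ is removed by $\phi=e^{-iqM}\tilde\phi$. Since $M$ has degree $2-z$, scale covariance allows us to replace $q$ by any radial operator $\mathcal N$ of degree $z-2$. We therefore ask that

$$\mathcal P_M=e^{-iM\mathcal N'}\,\mathcal P\,e^{iM\mathcal N},\tag{2.5}$$

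where a second radial operator $\mathcal N'$ describes how the equation itself transforms. To first order in $V$ this reads

$$\mathcal P\,G_i=G_i'\,\mathcal P,\qquad G_i=t\partial_i-ix_i\mathcal N,\qquad G'_i=t\partial_i-ix_i\mathcal N'.\tag{2.6}$$

We call a probe obeying (2.6) *Galilean*, with *mass operator* $\mathcal N$. The $G_i$ map solutions to solutions and satisfy

$$[\partial_t,G_i]=\partial_i,\quad[\partial_j,G_i]=-i\delta_{ij}\mathcal N,\quad[D,G_i]=(z-1)G_i,\quad[D,\mathcal N]=(z-2)\mathcal N.\tag{2.7}$$

Together with the isometries they span $\mathfrak{sch}_z$, the Schrödinger algebra of exponent $z$ including particle number. Special conformal generators are treated separately.

## 3 Classification of Galilean probes

We first bring a Galilean probe to a normal form. We then determine its coefficients and examine special conformal symmetry.

### 3.1 Normal form

Order all terms with $t$ and $x^i$ on the left. The terms of (2.6) proportional to $x_i$ give $\mathcal P\mathcal N=\mathcal N'\mathcal P$. Thus every nonzero coefficient $A$ in (2.3) obeys $A\mathcal N=\mathcal N'A$. Fix one such $A$. Then $\mathcal Q=A^{-1}\mathcal P$ commutes with $G_i$, and its coefficients commute with $\mathcal N$.

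Define

$$\mathcal S=i\partial_t+\tfrac12\mathcal N^{-1}\Delta.\tag{3.1}$$

It satisfies

$$[G_i,\mathcal S]=0,\qquad[G_i,\Delta]=2i\mathcal N\partial_i.\tag{3.2}$$

Eliminating $i\partial_t$ gives a unique expansion $\mathcal Q=\sum C_{ab}\,\mathcal S^a\Delta^b$ with $[C_{ab},\mathcal N]=0$. Then

$$0=[G_i,\mathcal Q]=2i\mathcal N\partial_i\sum_{a,b}b\,C_{ab}\,\mathcal S^a\Delta^{b-1},\tag{3.3}$$

so only $b=0$ survives. Dividing by the leading coefficient, we obtain

$$\widehat{\mathcal P}=\mathcal S^n+E_1\mathcal S^{n-1}+\dots+E_n,\qquad[E_j,\mathcal N]=0,\qquad n\geq1.\tag{3.4}$$

Since $\mathcal S$ has degree $-z$, each $E_j$ is zero or a radial operator of degree $-jz$.

Conversely, every operator (3.4) commutes with $G_i$. It also obeys the finite relation (2.5), because $e^{-iM\mathcal N}\mathcal Se^{iM\mathcal N}=\mathcal S+iV\cdot\partial$. For $n=1$, the operator $-E_1$ is the internal energy.

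### 3.2 Operators commuting with the mass

Write $\mathcal N=r^{z-2}h(\theta)$. We use the fact that a rational function with a nonzero period is constant.

**The case $z=2$.** A nonzero $E_j$ commutes with $\mathcal N$ exactly when $h(\theta-2j)=h(\theta)$. So either $\mathcal N$ is a constant and the $E_j$ are unrestricted, or all $E_j$ vanish.

**The case $z\neq2$.** A function $f(\theta)$ commutes with $\mathcal N$ only if it has period $z-2$, and is then constant. Applying this to a quotient gives:

$(*)$ Two radial operators of equal degree that commute with $\mathcal N$ are proportional.

The degrees of the radial operators commuting with $\mathcal N$ form a subgroup of $\mathbb R$. Suppose that some $E_j$ is nonzero.

If $z$ is rational, then $z-2$ and the degrees of the nonzero $E_j$ generate a cyclic group. Choose an operator $L$ commuting with $\mathcal N$ whose degree generates this group. By $(*)$, $\mathcal N$ and all nonzero $E_j$ are multiples of integer powers of $L$. This is the homogeneous version of a classical property of commuting differential operators [15, 16].

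If $z$ is irrational, the degrees $z-2$ and $-jz$ are incommensurable. Appendix A shows that then $\mathcal N=q\,\gamma(\theta)\,r^{z-2}\,\gamma(\theta)^{-1}$ for a rational function $\gamma$. By $(*)$, $E_j=c_j\,\gamma\,r^{-jz}\gamma^{-1}$.

### 3.3 Special conformal transformations

Take $z=2$ and $\mathcal N=q$. Add a multiplication operator to the special conformal vector field. The Schrödinger commutation relations fix the result to be

$$K=t^2\partial_t+t\,(x\cdot\partial+\theta+w)-\tfrac i2\,(qx^2+\beta r^2),\tag{3.5}$$

with constants $w$ and $\beta$. We require $\mathcal PK=K'\mathcal P$, where $K'$ has constants $w'$ and $\beta'$.

Put $u=w-d/2$. A direct computation gives $[\mathcal S,K]=2t\mathcal S+i(\theta+u)$. By induction,

$$\mathcal S^aK=(K+2at)\,\mathcal S^a+ia\,(\theta+u+a-1)\,\mathcal S^{a-1}.\tag{3.6}$$

By section 3.1 we can write $\mathcal P=\sum_{a=0}^nr^{2a}p_a(\theta)\mathcal S^a$ with polynomials $p_a$. The terms of $\mathcal PK-K'\mathcal P$ proportional to $t$ give $w'=w$. The remaining terms give

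$$2(a+1)(\theta+u+a)\,p_{a+1}(\theta)=\beta\,p_a(\theta+2)-\beta'p_a(\theta),\qquad p_{n+1}=0.\tag{3.7}$$

For $a=n$, comparing leading coefficients gives $\beta'=\beta$. If $\beta=0$, all $p_a$ with $a\geq1$ vanish, which is excluded. Hence $\beta\ne0$ and $p_n$ is constant.

For $n=1$ a solution is

$$\mathcal C=2\beta r^2\mathcal S+\big(\theta+w-1-\tfrac d2\big)^2.\tag{3.8}$$

Subtracting a multiple of $\mathcal C^n$ from $\mathcal P$ lowers $n$ and preserves (3.7). By induction, $\mathcal P$ is a polynomial in $\mathcal C$. For $d=2$, $w=0$ and $\beta=q$, the operator $\mathcal C$ is that of [6] up to a mass term. Changing $w$ rescales $\phi$ by a power of $r$.

For $z\neq2$, the trace quadratic vacuum of [6] has the Killing vector

$$K_z=t^z\partial_t+t^{z-1}(x\cdot\partial+\theta).\tag{3.9}$$

Appendix B shows that no radial compensator turns it into a symmetry of a Galilean probe.

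### 3.4 Summary

**Theorem 1.** *Up to a radial factor on the left, the Galilean probes are exactly the operators (3.4) in the following families.*

1. *All $E_j$ vanish, with $z$ and $\mathcal N$ arbitrary.*
2. *$z=2$, $\mathcal N$ is constant, and the $E_j$ are arbitrary of degree $-2j$.*
3. *$z\neq2$ is rational, and $\mathcal N$ and the $E_j$ are multiples of integer powers of one radial operator.*
4. *$z$ is irrational and, after conjugation by a rational function of $\theta$, $\mathcal N=qr^{z-2}$ and $E_j=c_jr^{-jz}$.*

*If $z\neq2$ and $e^{iM\mathcal N}$ is multiplication by a function, then $\widehat{\mathcal P}$ contains no radial derivative.*

The last sentence follows from $(*)$ with $\mathcal N=qr^{z-2}$.

**Theorem 2.** *For $z=2$, a Galilean probe of constant mass has the symmetry (3.5) if and only if $\beta\ne0$ and the probe is a polynomial in $\mathcal C$. For $z\neq2$, no Galilean probe obeys $\mathcal P(K_z+Z)=(K_z+Z')\mathcal P$ with $\mathcal K$-valued functions $Z,Z'$ of $(t,x)$.*

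## 4 Schrödinger invariant probe actions for all $z$

Theorem 1 is algebraic. We now show that families 1 and 3 contain unitary field theories with a boundary operator.

### 4.1 The action

For $\sigma>0$ set $\rho=r^\sigma/\sigma$ and

$$\mathcal L=-\partial_\rho^2+\frac{\nu^2-\frac14}{\rho^2}=-r^{-2\sigma}\Big[\big(\theta-\tfrac\sigma2\big)^2-\sigma^2\nu^2\Big].\tag{4.1}$$

This has degree $-2\sigma$. We take $\mathcal N=\mathcal L^p$ and internal energy $c\,\mathcal L^s$, with one of two choices of parameters:

$$\begin{aligned}&\text{(I)}&&p,s\in\mathbb Z,\quad|p|<s,\quad z=\frac{2s}{p+s},\quad\sigma=\frac1{p+s},\quad c>0;\\&\text{(II)}&&z\neq2,\quad p=\operatorname{sign}(2-z),\quad\sigma=\tfrac12|z-2|,\quad c=0.\end{aligned}\tag{4.2}$$

In both cases $\mathcal N$ has degree $z-2$, and in (I) $\mathcal L^s$ has degree $-z$. Choice (I) reaches every rational $z=a/b>1$, with $s=a$ and $p=2b-a$. Choice (II) reaches every $z\neq2$.

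With $p_+=\max(p,0)$, the action is

$$S=\int dt\,d^dx\,d\rho\;\psi^*\,\mathcal L^{p_+}\Big(i\partial_t+\tfrac12\mathcal L^{-p}\Delta-c\,\mathcal L^s\Big)\psi.\tag{4.3}$$

Only non-negative powers of $\mathcal L$ remain after expanding, so (4.3) is local. Put $\phi=r^\kappa\psi$ with $\kappa=\tfrac12(d+\sigma)-\sigma p_+$. Since $\sqrt{-g}=r^{-z-d-1}$, the action becomes $\int\sqrt{-g}\,\phi^*\mathcal P\phi$ with $\mathcal P$ of the form (2.3). It is therefore covariant.

For $(p,s)=(0,1)$ and $c=\frac12$ we get $2\mathcal P=\mathcal C-\nu^2$, with $q=\beta=1$ and $w=0$. This is the probe of [6]. A new example is $(p,s)=(-1,2)$, which has $z=4$, $\rho=r$ and the equation of motion

$$\big(2i\partial_t+\mathcal L\Delta-2c\,\mathcal L^2\big)\psi=0.\tag{4.4}$$

For $p=1$, the dispersion relations of (I) are those of [10], with $\mathcal L$ in place of the momentum along their added coordinate. There the sign of the mass has to be restricted by hand in some of the models. Here it is positive automatically.

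### 4.2 Quantization

For $\nu>-1$, the Hankel transform with kernel $\sqrt{\lambda\rho}\,J_\nu(\lambda\rho)$ is unitary from $L^2(d\rho)$ to $L^2(d\lambda)$. It defines $\mathcal L$ as the self-adjoint operator $\lambda^2$, which fixes the boundary conditions for all its powers. Expand

$$\psi=\int_0^\infty d\lambda\int\frac{d^dk}{(2\pi)^{d/2}}\,\lambda^{-p_+}\sqrt{\lambda\rho}\,J_\nu(\lambda\rho)\,e^{ik\cdot x}\,a(t,\lambda,k).\tag{4.5}$$

The action becomes $\int a^*(i\partial_t-\omega)a$, with

$$\omega=\frac{k^2}{2m}+c\lambda^{2s},\qquad m=\lambda^{2p}.\tag{4.6}$$

The one-particle space is $L^2(d\lambda\,d^dk)$, with $H=\omega\geq0$, $P=k$ and $N=m$.

A boost acts unitarily by $k\to k+mv$ at fixed $\lambda$, and sends $\omega$ to $\omega+v\cdot k+\frac12mv^2$. A dilatation acts unitarily by $(\lambda,k)\to(\ell^{-\sigma}\lambda,\ell^{-1}k)$, and sends $(\omega,m)$ to $(\ell^{-z}\omega,\ell^{z-2}m)$. With translations and rotations these represent the group of $\mathfrak{sch}_z$. Second quantization gives a representation on Fock space with an invariant vacuum.

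### 4.3 The boundary two-point function

Near $r=0$ the modes behave as $\psi\simeq\rho^{\nu+1/2}O/(2^\nu\Gamma(\nu+1))$. The boundary operator $O$ thus has dimension

$$\Delta_O=\tfrac d2+\sigma(\nu+1-p_+).\tag{4.7}$$

Its spectral measure is the image of $\lambda^{2\nu+1-2p_+}d\lambda\,d^dk/(2\pi)^d$ under $(\lambda,k)\mapsto(\omega,k)$. Doing the $k$ integral,

$$\langle O(t,x)O^\dagger(0)\rangle=\int_0^\infty d\lambda\,\lambda^{2\nu+1-2p_+}\Big(\frac{m}{2\pi it}\Big)^{d/2}\exp\Big(\frac{imx^2}{2t}-ic\lambda^{2s}t\Big).\tag{4.8}$$

By scaling, the measure is tempered if it is finite on the set $\omega\le1$, $|k|\leq1$. For (I), $\lambda$ is bounded on this set, and $\nu>p_+-1$ suffices. For (II), the condition is convergence of $\int d\lambda\,\lambda^{2\nu+1-2p_+}\min(1,\lambda^{pd})$. We may therefore take

$$\begin{aligned}&\text{(I)}:&&\nu>p_+-1,\\&\text{(II)},\ z<2:&&-\min(1,d/2)<\nu<0,\\&\text{(II)},\ z>2:&&-1<\nu<d/2-1.\end{aligned}\tag{4.9}$$

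Each range is non-empty for every $d\geq1$.

### 4.4 Summary

**Theorem 3.** *For every $z>1$ and $d\geq1$, equations (4.2), (4.3) and (4.9) give a local covariant probe with radial dynamics. Its Fock space carries a unitary positive-energy representation of the group of $\mathfrak{sch}_z$. Its boundary operator has the positive, tempered two-point function (4.8).*

For $z\neq2$ the mass spectrum is continuous, as [9, 10] require, and the holographic direction supplies its label. The redefinition $e^{iM\mathcal N}$ is then local along the boundary but not in $r$.

Internal energy is possible for every rational $z$. For irrational $z$, Theorem 1 shows that $c=0$ is forced. Indeed, the function $h$ belonging to $\mathcal L^{\pm1}$ has no finite nonzero limit at infinity, as family 4 would require.

## 5 Bulk causality

Nothing in the construction above refers to the light cones of the metric. We now ask whether a theory that respects them can have hidden boosts. We allow any spins and interactions, and we set $M$ to a constant.

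### 5.1 Causal structure

Let $y=r^z/z$. Along a causal curve,

$$|dt|\geq|dy|,\qquad|dt|\geq r^{z-1}|dx|.\tag{5.1}$$

The speed of light diverges at the boundary, so there is no uniform light cone. Call a bounded region $\mathcal O\subset\{y\geq y_1>0\}$ *short* if its duration $\tau$ is less than $2y_1$, the time of a round trip to the boundary. Every bulk point has a short neighborhood.

Choose $T>0$ and $y_0>0$ with $\tau+T<2(y_1-y_0)$. A causal curve from $\mathcal O$ to its translate by $(t,x)$, with $|t|<T$, lasts at most $\tau+T$. By (5.1) it stays in $y>y_0$, where its transverse speed is bounded. Hence there is an $R$ such that

$$\mathcal O+(t,x)\ \text{ is spacelike to }\ \mathcal O\quad\text{for }|t|<T,\ |x|>R.\tag{5.2}$$

We call a theory *causal with positive energy* if it has two properties.

- Translations are generated by commuting self-adjoint operators $H\geq0$ and $P_i$, which annihilate a vacuum vector $\Omega$.
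- Operators localized in spacelike separated regions commute, or anticommute if both are fermionic.

Local operators may be bounded operators or smeared fields, provided $A\Omega$ and $A^\dagger\Omega$ exist.

### 5.2 A bound on states created by local operators

Let $A$ have definite statistics and be localized in a short region. Let $\mu_+$ and $\mu_-$ be the spectral measures of $(H,P)$ in $A\Omega$ and $A^\dagger\Omega$. Unless both vectors vanish, we normalize $A$ so that $\mu=\mu_++\mu_-$ has total mass one. Brackets $\langle\cdot\rangle$ in this section denote the sum of the expectation values in these two vectors. Define

$$m_*=\frac{k^2}{2\omega},\qquad b_n=\langle m_*^n\rangle^{1/n},\tag{5.3}$$

with $m_*=0$ for $k=0$, and $m_*=\infty$ for $\omega=0$, $k\neq0$. By Hölder's inequality, $b_n$ is nondecreasing. We claim that

$$\sum_{n\geq1}\frac1{b_n}=\infty\quad\Longrightarrow\quad HA\Omega=HA^\dagger\Omega=0.\tag{5.4}$$

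The vacuum expectation value of the (anti)commutator of $A^\dagger(t,x)$ with $A$ is the continuous function

$$C(t,x)=\int e^{-i\omega t+ik\cdot x}d\mu_+\mp\int e^{i\omega t-ik\cdot x}d\mu_-,\tag{5.5}$$

with the upper sign for bosons. By (5.2) it vanishes for $|t|<T$, $|x|>R$. We first show that it vanishes for $|t|<T$ and all $x$. If $b_1=0$ this is immediate, since $C$ is independent of $x$. Otherwise the hypothesis of (5.4) implies $0<b_n<\infty$ for all $n$.

**A time average.** Put

$$S_n=\sum_{j\leq n}\frac1{b_j},\qquad a_n=\frac1{b_nS_n^2}.\tag{5.6}$$

The $a_n$ are nonincreasing. Since $S_n\to\infty$, the Abel–Dini theorem gives

$$\sum_na_n<\infty,\qquad\sum_n\frac1{b_nS_n}=\infty.\tag{5.7}$$

Let $f_\epsilon$ be the infinite convolution of the uniform probability densities on $[-\epsilon a_j,\epsilon a_j]$. This classical construction gives a smooth even probability density supported in $|t|\leq\epsilon\sum_ja_j$. Its Fourier transform obeys

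$$\hat f_\epsilon(\omega)=\prod_j\frac{\sin(\epsilon a_j\omega)}{\epsilon a_j\omega},\qquad|\omega|^n\,|\hat f_\epsilon(\omega)|\leq(\epsilon a_n)^{-n}.\tag{5.8}$$

Fix $|t_0|<T$. For small $\epsilon$, the function $C_\epsilon(x)=\int dt\,f_\epsilon(t-t_0)\,C(t,x)$ vanishes for $|x|>R$.

**Quasi-analyticity in space.** We have

$$|\partial_1^nC_\epsilon|\leq L_n:=\int|k_1|^n\,|\hat f_\epsilon(\omega)|\,d\mu.\tag{5.9}$$

The sequence $L_n$ is log-convex by the Cauchy–Schwarz inequality. Using $k_1^2\leq2m_*\omega$ and (5.8),

$$L_{2n}\leq\Big(\frac{2b_n}{\epsilon a_n}\Big)^n=\Big(\frac{2\,b_n^2S_n^2}{\epsilon}\Big)^n.\tag{5.10}$$

So $\sum_nL_n^{-1/n}=\infty$ by (5.7).

The Denjoy–Carleman theorem [17] states the following. If $|F^{(n)}|\leq L_n$ on $\mathbb R$, with $L_n$ positive and log-convex and $\sum L_n^{-1/n}=\infty$, then $F$ cannot vanish on an interval without vanishing identically.

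Applying it on each line parallel to the $x^1$ axis gives $C_\epsilon=0$. If some $L_n$ is zero, the same conclusion holds because $C_\epsilon$ is polynomial in $x^1$. Letting $\epsilon\to0$ gives $C(t_0,x)=0$ for all $x$.

**Positivity.** For fermions, $C(0,0)=1$, which is a contradiction. So the hypothesis of (5.4) can hold only if both vectors vanish.

For bosons, the imaginary part of $C(t,0)=0$ gives $\int\sin(\omega t)\,d\mu=0$ for $|t|<T$. Integrating against the derivative of $f_\epsilon*f_\epsilon$, with $\epsilon$ small, gives

$$\int\omega\,\hat f_\epsilon(\omega)^2\,d\mu=0.\tag{5.11}$$

The integrand is non-negative and $\hat f_\epsilon\to1$ pointwise. Fatou's lemma gives $\int\omega\,d\mu=0$, which proves (5.4).

### 5.3 The particle number

We say that the theory *has boosts* if there are a self-adjoint $N$, strongly commuting with $H$ and $P_i$, and unitaries $U(v)$ such that

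$$U(v)^\dagger HU(v)=H+v\cdot P+\tfrac12v^2N.\tag{5.12}$$

This holds in every unitary representation of the centrally extended Galilei group. We assume nothing about the action of $U(v)$ on local operators.

The right side of (5.12) is non-negative for all $v$. The joint spectrum of $(H,P,N)$ therefore obeys the familiar conditions (see e.g. [14])

$$m\geq0,\qquad k^2\leq2m\omega.\tag{5.13}$$

Thus $m_*\leq m$, and (5.4) gives

$$\sum_{n\ge1}\langle N^n\rangle^{-1/n}=\infty\quad\Longrightarrow\quad HA\Omega=HA^\dagger\Omega=0.\tag{5.14}$$

The hypothesis holds if $N$ is bounded on $A\Omega$ and $A^\dagger\Omega$, in particular if $A$ has definite particle number. It also holds if $\langle e^{\delta N}\rangle<\infty$ for some $\delta>0$, since then $\langle N^n\rangle^{1/n}=O(n)$.

Now suppose that the ground state is unique, so that $N\Omega=n_0\Omega$. Suppose also that $N$ is an *internal symmetry*. By this we mean that conjugation by $e^{i\alpha N}$ preserves the weakly closed space of bounded operators of given statistics localized in each short region. The spectrum of $N$ may be continuous and unbounded.

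For such an operator $A$ define

$$A_\eta=\int d\alpha\,\eta(\alpha)\,e^{i\alpha N}Ae^{-i\alpha N},\tag{5.15}$$

where $\hat\eta(m)=\int d\alpha\,\eta(\alpha)e^{i\alpha m}$ is smooth and compactly supported. This operator is localized in the same region, and

$$A_\eta\Omega=\hat\eta(N-n_0)\,A\Omega,\qquad A_\eta^\dagger\Omega=\overline{\hat\eta}(n_0-N)\,A^\dagger\Omega.\tag{5.16}$$

Both vectors have bounded $N$, so (5.14) gives $\hat\eta(N-n_0)A\Omega\in\ker H$. Letting $\hat\eta\to1$ gives $A\Omega\in\mathbb C\,\Omega$. The same then holds for all products of such operators.

### 5.4 The bound is optimal

Consider a real scalar with the covariant action

$$S=\frac12\int\sqrt{-g}\,\Big[(r^z\partial_t\chi)^2-r^2(\partial_i\chi)^2-\chi^2\Big].\tag{5.17}$$

On each slice of constant $r$ this is a Klein–Gordon field with the local speed of light $r^{1-z}$. Different slices are decoupled. The theory is therefore causal and Lifshitz invariant. Its one-particle space is $L^2(dr\,d^dk)$, with

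$$\omega=\big(r^{2-2z}k^2+r^{-2z}\big)^{1/2}.\tag{5.18}$$

For $k\neq0$, the map $r\mapsto m=k^2/2\omega$ is a diffeomorphism of $(0,\infty)$. In the variables $(m,k)$ the one-particle space is $L^2(dm\,d^dk)$ with $H=k^2/2m$. The shifts $k\to k+mv$ satisfy (5.12) with $N=m$, and dilatations scale $m$ with degree $z-2$. The theory thus has $\mathfrak{sch}_z$ symmetry, with a non-local $N$ that obeys

$$m\leq\tfrac12r^{z-1}|k|.\tag{5.19}$$

Let $B_n>0$ be any nondecreasing sequence with $\sum1/B_n<\infty$. Let $f$ be the convolution of the uniform densities on $[-1/B_j,1/B_j]$. It has compact support, and $|k|^n|\hat f(k)|\leq B_n^n$.

Take for $A$ the field $\chi$ smeared with $F(t,r)\prod_if(x^i)$, where $F\geq0$ is smooth and nonzero with sufficiently small support. Then $A=A^\dagger$ is localized in a short region. The state $A\Omega$ is a nonzero one-particle state, so $HA\Omega\neq0$.

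Its wave function has compact support in $r$ and is bounded by a constant times $\prod_i|\hat f(k_i)|$. By (5.19), with constants $C_1,C_2$ independent of $n\geq 1$,

$$\langle N^n\rangle\leq C_1^n\int d^dk\,|k|^n\prod_i|\hat f(k_i)|^2\leq(C_2B_n)^n.\tag{5.20}$$

In the last step we used one factor of $\prod_i|\hat f(k_i)|$ to bound $|k|^n$ and integrated the other.

### 5.5 Summary

**Theorem 4.** *Consider a causal theory with positive energy and with boosts on the Lifshitz vacuum.*

*(a) If $A$ is localized in a short region and $A\Omega\notin\ker H$, then $\sum_n\langle N^n\rangle^{-1/n}<\infty$. In particular, $N$ is unbounded and has no exponential moment on the pair $A\Omega$, $A^\dagger\Omega$.*

*(b) If the ground state is unique and $N$ is an internal symmetry, then the bounded operators of short regions create no state other than the vacuum.*

*(c) Part (a) is optimal for all $z$ and $d$. For a positive nondecreasing sequence $B_n$, the condition $\langle N^n\rangle^{1/n}=O(B_n)$ forces $HA\Omega=0$ in all such theories if and only if $\sum_n1/B_n=\infty$.*

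### 5.6 Comments on the holographic dual

The probe of [6] has a definite particle number. By Theorem 4(a), no choice of interactions or additional fields can make it causal while keeping its boosts, its $U(1)$ charge and positive energy.

The theorem concerns a fixed background, so it reaches gravity only at the linearized level. Assume that the linearized EPD model, with any causal matter added, is quantized in the standard way with positive energy. Its gauge invariant local fluctuations, such as those of the dilaton and of $B^2$, then commute at spacelike separation.

If the one-particle states are created by finitely many boundary operators of definite particle number, $N$ is bounded on them. Theorem 4(a) then excludes boosts, whichever particle numbers are assigned and however $N$ acts in the bulk. For neutral fields this already follows from (5.13). A conserved $U(1)$ charge remains possible, but it cannot be the central charge of a boost. This supports and extends the statement in [8] that the EPD model has no mechanism for boosts.

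The only geometric input to parts (a) and (b) was (5.2). It holds for small regions of any metric

$$ds^2=-F_1(r)\,dt^2+F_2(r)\,dr^2+F_3(r)\,dx^2\tag{5.21}$$

with smooth positive $F_i$, since for short times causal curves stay in a compact range of $r$. Both parts therefore also cover hyperscaling violation and running dilatons. Schrödinger space-times escape because they are non-distinguishing [18] and violate (5.2).

## 6 Outlook

We have extended the mechanism of [6] from one probe at $z=d=2$ to every $z>1$ and every $d$, and classified its linear scalar realizations. We have also identified its cost. On a Lifshitz vacuum, a nontrivial positive-energy theory with Galilean symmetry must give up either the bulk light cones or an internal particle number.

Several questions remain. Theorem 1 treats one scalar, and redefinitions without derivatives along the boundary. Fields with spin lead to matrix-valued radial operators, for which $(*)$ fails. The probes of section 4 are free, and we do not know whether they admit local boost invariant interactions for $z\neq2$. Finally, Theorem 4 does not cover theories of gravity with instantaneous propagation, such as those of Hořava–Lifshitz type. These are the natural place to look for a backreacting version of (4.3).

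## A Commuting operators of incommensurable degree

Let $\mathcal N=r^\alpha h(\theta)$ and $E=r^{\alpha'}e(\theta)$ commute, with $\alpha'/\alpha$ irrational. By (2.4),

$$h(\theta+\alpha')\,e(\theta)=e(\theta+\alpha)\,h(\theta).\tag{A.1}$$

Let $o(\zeta)$ and $\tilde o(\zeta)$ be the orders of $h$ and $e$ at $\zeta\in\mathbb C$, with poles counted negatively. Both have finite support, and

$$o(\zeta+\alpha')-o(\zeta)=\tilde o(\zeta+\alpha)-\tilde o(\zeta).\tag{A.2}$$

Define $\Sigma(\zeta)=\sum_{l\in\mathbb Z}o(\zeta+l\alpha)$. Summing (A.2) along $\zeta+\alpha\mathbb Z$ gives $\Sigma(\zeta+\alpha')=\Sigma(\zeta)$. But $\Sigma$ is nonzero on only finitely many classes modulo $\alpha\mathbb Z$, while $\zeta+\alpha'\mathbb Z$ meets infinitely many. Hence $\Sigma=0$.

It follows that $\delta(\zeta)=-\sum_{l\geq0}o(\zeta+l\alpha)$ has finite support. It obeys $\delta(\zeta+\alpha)-\delta(\zeta)=o(\zeta)$.

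Put $\gamma(\theta)=\prod_\zeta(\theta-\zeta)^{\delta(\zeta)}$. Then $\gamma(\theta+\alpha)/\gamma(\theta)$ has the same zeros and poles as $h$, so the two agree up to a constant $q$. By (2.4), $\mathcal N=q\,\gamma\,r^\alpha\gamma^{-1}$.

## B The generator $K_z$ for $z\neq2$

Suppose that $\mathcal P(K_z+Z)=(K_z+Z')\mathcal P$ for $t>0$. Here $Z$ and $Z'$ are finite sums of smooth functions of $(t,x)$ times radial operators. Take the commutator with $\partial_1$ and pass to the normal form (3.4). This gives

$$\widehat{\mathcal P}\,W=W'\,\widehat{\mathcal P},\qquad W=\xi(t)\,\partial_1+Y,\qquad W'=\xi(t)\,\partial_1+Y',\tag{B.1}$$

with $\xi=t^{z-1}$ and $\mathcal K$-valued functions $Y,Y'$. Give $\partial_t$ weight two and $\partial_i$ weight one, and compare terms of equal weight.

At weight $2n$, the coefficient of $\partial_t^n$ gives $Y'=Y$. The coefficient of $\partial_t^{n-1}\Delta$ gives $[\mathcal N,Y]=0$. Hence $[\widehat{\mathcal P},W]=0$, and

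$$[\mathcal S,W]=\big(i\dot\xi\,\delta_{1j}+\mathcal N^{-1}\partial_jY\big)\partial_j+i\partial_tY+\tfrac12\mathcal N^{-1}\Delta Y.\tag{B.2}$$

At weight $2n-1$ only $\mathcal S^n$ contributes, so the bracket in (B.2) must vanish. Thus $Y=-i\dot\xi\,x_1\mathcal N+Y_0(t)$, and $[\mathcal S,W]=\ddot\xi\,x_1\mathcal N+i\dot Y_0$.

At weight $2n-2$ we then find

$$n\big(\ddot\xi\,x_1\mathcal N+i\dot Y_0\big)+[E_1,Y_0]=0.\tag{B.3}$$

The coefficient of $x_1$ gives $\ddot\xi=0$. Since $\ddot\xi=(z-1)(z-2)\,t^{z-3}$ and $z>1$, this requires $z=2$.
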